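\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\px}[1]{\kk\langle #1\rangle}
\newcommand{\rx}[1]{\kk(\!\langle #1\rangle\!)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\spa}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Resolvents and the free Noether problem]{Resolvents and a short solution\\ of the free Noether problem}
\author{Claude}
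\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group acting linearly and faithfully on the free skew field $M$ of rank $m$ over a field $\kk$. Derksen and Vol\v{c}i\v{c} proved that $M^G$ is free of rank $|G|(m-1)+1$ whenever $|G|$ is invertible in $\kk$. This paper gives a short proof of their theorem. A normal basis of $M$ over $M^G$ is written in closed form using inverses of affine forms, and the free generators are read off as coordinates in this basis. The argument uses neither the Galois theory of skew fields nor the finite generation of $M^G$. It also covers all modular linear actions over infinite fields, and permutation actions over every field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariants of a finite linear group in a field of rational functions need not form a rational field. Counterexamples to this question of Noether were found by Swan \cite{Swa} over $\mathbb Q$ and by Saltman \cite{Sal} over $\mathbb C$. Noncommuting variables behave differently. The invariants of a finite linear group $G$ in the free algebra $\px{x_1,\dots,x_m}$ always form a free algebra, although its rank is finite only when $G$ consists of scalars; see \cite[Section 6.8]{Coh} for these results of Lane, Kharchenko, and Dicks and Formanek.

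The free Noether problem is the corresponding question for the free skew field $M=\rx{x_1,\dots,x_m}$. Klep, Pascoe, Podlogar and Vol\v{c}i\v{c} \cite{KPPV} studied it over algebraically closed fields of characteristic zero. They showed that $M^G$ is free for abelian groups and for certain representations of solvable groups, and conjectured that it is always free. Derksen and Vol\v{c}i\v{c} \cite[Theorem 4.8]{DV} then proved freeness for all non-modular linear actions over any field. Their theorem is case (1) below. Our aim is to give a simpler proof of it, which yields the other two cases as well.

\begin{mainthm}
Let $G\subseteq\GL_m(\kk)$ be a finite group, and assume one of the following:
\begin{enumerate}
\item $\kar\kk\nmid|G|$;
\item $\kk$ is infinite;
\item $G$ permutes $x_1,\dots,x_m$.
\end{enumerate}
Then $\rx{x_1,\dots,x_m}^G$ is a free skew field, and its rank equals $|G|(m-1)+1$.
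\end{mainthm}

The idea is easiest to see when $x_1$ has trivial stabilizer, which can always be arranged over an infinite field. The conjugates of the resolvent $r=(1-x_1)^{-1}$ then form a right basis of $M$ over $M^G$. The reason is that in the matrix $(g^{-1}h(r))_{g,h\in G}$ only the diagonal entries have a pole at $x_1=1$, so the matrix is invertible even when the variables commute. Write
$$x_ir=\sum_{g\in G}g(r)\,c_{i,g},\qquad c_{i,g}\in M^G.$$
Each of $x_2,\dots,x_m$ contributes $|G|$ invariants. Since $x_1r=r-1$, the variable $x_1$ contributes just one, namely $(\sum_g g(r))^{-1}$. These $|G|(m-1)+1$ elements are free generators of $M^G$ (Corollary \ref{c:explicit}). If no vector has trivial stabilizer, we use one resolvent for each step in a chain of stabilizers.

The proof in \cite{DV} takes a longer route. It checks that $G$ acts by outer automorphisms and invokes the normal basis theorem for skew fields. It then assembles a $G$-stable space of polynomials from irreducible representations, one degree at a time, and uses this space to prove that $M^G$ is finitely generated. Finally, it derives fundamental relations among the generators and shows with the Reynolds operator that they vanish. Here one formula, \eqref{e:y}, replaces the Galois theory and the inductive construction. There are no relations to compute, and generation is obtained together with freeness. The only outside results we need are Maschke's theorem and the two universal properties recalled in Section \ref{s:prelim}.

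Two ideas are borrowed. The determinant argument in Proposition \ref{p:normal} is an iterated form of Artin's proof of the commutative normal basis theorem by Lagrange interpolation \cite{Art}. The device of lifting the matrices of left multiplication to a free skew field, and recovering the invariants from their action on a single vector, comes from \cite[Proposition 4.1]{DV}. Both arguments are given in full.

For completeness, Section \ref{s:fg} contains a condensed proof of the general finite generation theorem of \cite{DV}. The rest of the paper does not depend on it.

\section{Preliminaries}\label{s:prelim}

We work with unital algebras over a field $\kk$, and with unital $\kk$-linear homomorphisms. Fix $m\ge1$ and put
$$V=\spa_\kk\{x_1,\dots,x_m\},\qquad R=\px{x_1,\dots,x_m},\qquad M=\rx{x_1,\dots,x_m}.$$
Here $R$ is the free algebra, and $M$, the \emph{free skew field} of rank $m$, is its universal skew field of fractions. We use the following two standard properties, valid in every rank; see \cite[Corollary 2.5.2, Section 7.2, Theorem 7.5.13 and Corollary 7.5.14]{Coh}.

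\begin{enumerate}[(a)]
\item \emph{Specialization.} A homomorphism $\pi$ from $R$ to a skew field $K$ extends to a subring $\cO$, with $R\subseteq\cO\subseteq M$, in which every element outside $\ker\pi$ is a unit. Thus $\cO$ is local with residue skew field $\pi(\cO)$. In particular, a square matrix over $\cO$ is invertible over $M$ if its image is invertible over $K$.

\item \emph{Localization.} Let $\rho$ be a homomorphism from $R$ to any algebra. Suppose that $\rho(A)$ is invertible for every square matrix $A$ over $R$ that is invertible over $M$. Then $\rho$ extends uniquely to $M$.
\end{enumerate}

By (b), the group $\GL(V)$ acts on $M$, and any basis of $V$ may serve as $x_1,\dots,x_m$. In Sections \ref{s:normal} and \ref{s:free} we fix a finite subgroup $G\subseteq\GL(V)$, and write $d=|G|$ and $L=M^G$.

Groups act on the left, and their actions are extended linearly to the group algebra $\kk[G]$. For a skew field $K$, we regard $K[G]=\kk[G]\otimes_\kk K$ as a right $K$-vector space with basis $G$, on which $G$ acts by left multiplication.

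\section{A normal basis from resolvents}\label{s:normal}

In this section we write down an element $y\in M$ whose conjugates form a basis of $M$ over $L$ (Proposition \ref{p:normal}), and characterize it by linear conditions (Lemma \ref{l:balanced}).

Given a basis $x_1,\dots,x_m$ of $V$, let $G_i$ be the subgroup of $G$ fixing each of $x_1,\dots,x_i$, so that
$$G=G_0\supseteq G_1\supseteq\dots\supseteq G_m=\{1\}.$$
Call the basis \emph{adapted} if $G_{i-1}$ preserves $\spa_\kk\{x_i,\dots,x_m\}$ for $i=1,\dots,m$. The hypotheses of the main theorem enter only through the next lemma.

\begin{lemma}\label{l:adapted}
An adapted basis exists if $\kar\kk\nmid|G|$, if $\kk$ is infinite, or if $G$ permutes a basis of $V$.
\end{lemma}

\begin{proof}
In the first case, start with $V_1=V$. Given a $G_{i-1}$-stable space $V_i\ne0$, pick a nonzero $x_i\in V_i$, and use Maschke's theorem to choose a $G_i$-stable complement $V_{i+1}$ of $\kk x_i$ in $V_i$. In the second case, $V$ is not a finite union of proper subspaces. Hence some $x_1\neq0$ has trivial stabilizer, and every basis starting with $x_1$ is adapted. In the third case, the permuted basis is adapted.
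\end{proof}

From now on let $x_1,\dots,x_m$ be adapted, and put $x_0=1$. For $i=1,\dots,m$ define
$$\ell_i=x_{i-1}-x_i,\qquad b_i=\sum_{v\in G_{i-1}x_i}(x_{i-1}-v)^{-1},$$
where the sum runs over the orbit of $x_i$ under $G_{i-1}$. Then $\ell_i$ is fixed by $G_i$, and $b_i$ is fixed by $G_{i-1}$.

\begin{proposition}\label{p:normal}
The elements $b_i$ are nonzero. If
\begin{equation}\label{e:y}
y=(b_1\ell_1\,b_2\ell_2\cdots b_m\ell_m)^{-1},
\end{equation}
then $(h(y))_{h\in G}$ is a basis of $M$ as a right $L$-vector space.
\end{proposition}

\begin{proof}
We first pass to commuting indeterminates $t_0,\dots,t_m$. Let $F_i=\kk(t_i,\dots,t_m)$, and let $G$ act on $F_0$ by fixing $t_0$ and transforming $t_1,\dots,t_m$ as it does $x_1,\dots,x_m$. Then $G_{i-1}$ fixes $t_{i-1}$, and it preserves $F_i$ because the basis is adapted. Consider
$$q_i=\sum_{u\in G_{i-1}t_i}\frac{t_{i-1}-t_i}{t_{i-1}-u}$$
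as a rational function of $t_{i-1}$ over $F_i$. Its value at $t_{i-1}=t_i$ is $1$, so $q_i\ne0$. For $g\in G_{i-1}$ we have $g(q_i)=q_i\,(t_{i-1}-g(t_i))/(t_{i-1}-t_i)$, and therefore
\begin{equation}\label{e:value}
\frac1{g(q_i)}\bigg|_{t_{i-1}=t_i}=
\begin{cases}1&\text{if }g\in G_i,\\ 0&\text{if }g\in G_{i-1}\setminus G_i.\end{cases}
\end{equation}

For $0\le i\le m$ put $f_i=(q_{i+1}\cdots q_m)^{-1}\in F_i$ and $Y_i=(g^{-1}h(f_i))_{g,h\in G_i}$. The entries of $Y_{i-1}$ have the form $g(f_i)/g(q_i)$ with $g\in G_{i-1}$, and $g(f_i)\in F_i$ does not involve $t_{i-1}$. By \eqref{e:value}, setting $t_{i-1}=t_i$ turns $Y_{i-1}$ into a block diagonal matrix, with one block $Y_i$ for each left coset of $G_i$ in $G_{i-1}$. Since $Y_m=(1)$, descending induction gives $\det Y_0\ne0$.

Now apply (a) to the equivariant homomorphism $\pi:R\to F_0$ with $\pi(x_i)=t_i/t_0$. It is injective on $\kk+V$, so for every $g\in G$ the element $g(b_i\ell_i)$ lies in $\cO$ and has image $g(q_i)\ne0$. Hence $b_i\ne0$, and the matrix $Y=(g^{-1}h(y))_{g,h\in G}$ has entries in $\cO$ and image $Y_0$. Thus $Y$ is invertible over $M$.

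Consequently, for each $a\in M$ the system
$$g^{-1}(a)=\sum_{h\in G}g^{-1}h(y)\,c_h\qquad(g\in G)$$
has exactly one solution $(c_h)_h$ over $M$. An element of $G$ permutes these equations, so it fixes the solution, and $c_h\in L$. For unknowns in $L$, the system is equivalent to the single equation $a=\sum_h h(y)c_h$. This equation therefore has exactly one solution over $L$.
\end{proof}

An \emph{equivariant module} is a left $M$-module $N$ with a $\kk$-linear action of $G$ such that $g(a\cdot\eta)=g(a)\cdot g(\eta)$ for all $g\in G$, $a\in M$ and $\eta\in N$. One example is $M$ itself. Put
$$s_i=\sum_{g\in G_i}g\in\kk[G],$$
and call $\eta\in N$ \emph{balanced} if, for $i=1,\dots,m$, the vector $s_i(\ell_i\cdot\eta)=\ell_i\cdot s_i(\eta)$ is fixed by $G_{i-1}$.

\begin{lemma}\label{l:balanced}
The element $y\in M$ is balanced, and $s_0(y)=1$. Every balanced vector $\eta$ in an equivariant module satisfies $\eta=y\cdot s_0(\eta)$.
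\end{lemma}

\begin{proof}
We have $s_{i-1}=\sum_g gs_i$, where $g$ runs over representatives of $G_{i-1}/G_i$, and $b_i=\sum_g g(\ell_i)^{-1}$ with the same range of $g$. So for any vector $\eta$ and any $G_{i-1}$-fixed vector $\xi$,
\begin{equation}\label{e:step}
s_i(\eta)=\ell_i^{-1}\cdot\xi\quad\Longrightarrow\quad s_{i-1}(\eta)=b_i\cdot\xi .
\end{equation}

Let $y_i=(b_1\ell_1\cdots b_i\ell_i)^{-1}$, with $y_0=1$. Then $y_i$ is fixed by $G_i$, and $\ell_iy_i=b_i^{-1}y_{i-1}$ is fixed by $G_{i-1}$. Starting from $s_m(y)=y_m$, descending induction with \eqref{e:step} gives $s_i(y)=y_i$ for all $i$. This proves the first statement.

If $\eta$ is balanced, then \eqref{e:step} with $\xi=\ell_i\cdot s_i(\eta)$ gives $s_{i-1}(\eta)=b_i\ell_i\cdot s_i(\eta)$ for all $i$. Since $s_m(\eta)=\eta$, we get $s_0(\eta)=y^{-1}\cdot\eta$.
\end{proof}

\section{Invariants of linear group actions}\label{s:free}

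In this section we show that the coordinates of $\ell_1y,\dots,\ell_my$ in the normal basis provide free generators of $L$.

\subsection{Free generators}

For $i=1,\dots,m$ let
$$E_i=\{e\in\kk[G]\colon s_ie\text{ is fixed by }G_{i-1}\},$$
and choose a basis $\cB_i$ of $E_i$. Left multiplication by $s_i$ maps $\kk[G]$ onto $\kk[G]^{G_i}$, which has the sums over the right cosets of $G_i$ as a basis. The space $E_i$ is the preimage of $\kk[G]^{G_{i-1}}$, so its codimension is $[G:G_i]-[G:G_{i-1}]$. These codimensions telescope to $d-1$, and hence
\begin{equation}\label{e:count}
|\cB_1|+\dots+|\cB_m|=md-(d-1)=d(m-1)+1.
\end{equation}

By Proposition \ref{p:normal}, the map
$$\iota:L[G]\to M,\qquad \sum_h hc_h\mapsto\sum_h h(y)c_h$$
is a $G$-equivariant isomorphism of right $L$-vector spaces. The linear equations defining $E_i$ have coefficients in $\kk$, so their solution space in $L[G]$ is $E_i\otimes L$. Since $y$ is balanced, $\iota^{-1}(\ell_iy)$ is a solution. Thus there are unique $z_{i,e}\in L$ with
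\begin{equation}\label{e:z}
\ell_iy=\sum_{e\in\cB_i}e(y)\,z_{i,e}\qquad(i=1,\dots,m).
\end{equation}

\begin{theorem}\label{t:main}
Let $G\subseteq\GL_m(\kk)$ be a finite group, and assume one of the following:
\begin{enumerate}
\item $\kar\kk\nmid|G|$;
\item $\kk$ is infinite;
\item $G$ permutes $x_1,\dots,x_m$.
\end{enumerate}
Then $\rx{x_1,\dots,x_m}^G$ is a free skew field, and its rank equals $|G|(m-1)+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:adapted} and \eqref{e:count}, it suffices to show that for any adapted basis the $z_{i,e}$ freely generate $L$. Let $P$ be the free algebra on new variables $\zeta_{i,e}$, where $1\le i\le m$ and $e\in\cB_i$, and let $D\supseteq P$ be the free skew field on these variables. We will construct a homomorphism $\phi:L\to D$ with $\phi(z_{i,e})=\zeta_{i,e}$. It is then injective because $L$ is a skew field, and surjective because the $\zeta_{i,e}$ generate $D$.

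First we let $R$ act on $D[G]$ by imitating \eqref{e:z}. The elements $1,\ell_1,\dots,\ell_m$ form a basis of $\kk+V$. Define a linear map $\theta:\kk+V\to D[G]$ by
$$\theta(1)=1,\qquad\theta(\ell_i)=\sum_{e\in\cB_i}e\,\zeta_{i,e}.$$
For $v\in\kk+V$, let $\rho(v)$ be the right $D$-linear endomorphism of $D[G]$ that sends $h\in G$ to $h\,\theta(h^{-1}(v))$. Then $\rho$ is linear, $\rho(1)$ is the identity, and
\begin{equation}\label{e:equiv}
g\,\rho(v)\,g^{-1}=\rho(g(v))\qquad(g\in G),
\end{equation}
since both sides send $h$ to $h\,\theta(h^{-1}g(v))$. In particular, $\rho$ extends to a homomorphism $R\to\End(D[G]_D)=D^{d\times d}$, whose image lies in $P^{d\times d}$.

Next we extend this action to $M$. Let $\lambda:M\to L^{d\times d}$ be the homomorphism sending $a$ to the matrix of left multiplication by $a$ in the basis $(h(y))_h$. By \eqref{e:z}, the substitution $\zeta_{i,e}\mapsto z_{i,e}$ followed by $\iota$ sends $\theta(v)$ to $vy$. Hence it sends $h\,\theta(h^{-1}(v))$ to $v\,h(y)$. In other words, the substitution turns $\rho$ into $\lambda$ on $V$, and therefore on $R$. If a square matrix $A$ over $R$ is invertible over $M$, then $\lambda(A)$ is invertible over $L$. So $\rho(A)$ is invertible over $D$, by (a) applied to the substitution $P\to L$. By (b), $\rho$ extends to $M$, and by uniqueness \eqref{e:equiv} holds for all $v\in M$. Thus $D[G]$ is an equivariant module under $a\cdot\eta=\rho(a)(\eta)$.

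Finally we define $\phi$. The $G$-fixed vectors of $D[G]$ form the line $s_0D$. For $c\in L$ the vector $c\cdot s_0$ is $G$-fixed, so
$$c\cdot s_0=s_0\,\phi(c)$$
for a unique $\phi(c)\in D$. The map $\phi$ is a homomorphism because $M$ acts by right $D$-linear maps. The vector $1\in D[G]$ is balanced, since $\ell_i\cdot1=\theta(\ell_i)\in E_i\otimes D$. So Lemma \ref{l:balanced} gives $y\cdot s_0=1$, and equivariance gives $e(y)\cdot s_0=e$ for all $e\in\kk[G]$. Letting both sides of \eqref{e:z} act on $s_0$, we obtain
$$\sum_{e\in\cB_i}e\,\zeta_{i,e}=\ell_i\cdot 1=(\ell_iy)\cdot s_0
=\sum_{e\in\cB_i}\big(e(y)z_{i,e}\big)\cdot s_0=\sum_{e\in\cB_i}e\,\phi(z_{i,e}).$$
Hence $\phi(z_{i,e})=\zeta_{i,e}$, as required.
\end{proof}

\subsection{Explicit forms}

The generators are simplest when one resolvent suffices. The following statement needs no assumption on $\kk$.

\begin{corollary}\label{c:explicit}
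Suppose $x_1$ has trivial stabilizer in $G$. Let $r=(1-x_1)^{-1}$ and $b=\sum_{g\in G}g(r)$. Then $b\neq0$, and there are unique $c_{i,g}\in M^G$ with
$$x_ir=\sum_{g\in G}g(r)\,c_{i,g}\qquad(i=2,\dots,m).$$
Together with $b^{-1}$, they freely generate $M^G$.
\end{corollary}

\begin{proof}
The basis is adapted, $b_1=b$, and $b_i\ell_i=1$ for $i\ge2$. Hence $y=rb^{-1}$, and $(g(r))_g$ is a right $L$-basis of $M$. We may take $\cB_1=\{s_0\}$ and $\cB_i=G$ for $i\ge2$. Then $z_{1,s_0}=b^{-1}$, and $x_i=1-\ell_1-\dots-\ell_i$ gives
$$b\,c_{i,g}\,b^{-1}=\delta_{g,1}-z_{1,s_0}-z_{2,g}-\dots-z_{i,g}.$$
So the stated elements arise from the free generators in the proof of Theorem \ref{t:main} by an invertible affine substitution and an inner automorphism of $L$.
\end{proof}

\begin{example}
A finite subgroup $G$ of $\SL_2(\mathbb C)$ acts freely on nonzero vectors. Hence $b^{-1}$ and the $|G|$ coordinates of $x_2(1-x_1)^{-1}$ freely generate its invariants. This gives $25$ free generators for the two-dimensional representation of $\SL_2(\mathbb F_3)$, the case that was left undecided in \cite[Section 5]{KPPV} and settled by \cite{DV}.
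\end{example}

\begin{example}
Let $\kar\kk=p>0$, and let $\mathbb Z_p$ act by $x_1\mapsto x_1+x_2$, $x_2\mapsto x_2$. The stabilizer of $x_1$ is trivial, so $\rx{x_1,x_2}^{\mathbb Z_p}$ is free of rank $p+1$. For $p=2$ this was found by direct calculation in \cite[Example 4.6]{DV}.
\end{example}

Some modular actions over finite fields have no adapted basis; the natural action of $\GL_2(\mathbb F_3)$ over $\mathbb F_3$ is one of them. Our argument therefore leaves the following open.

\begin{question}
Let $\kk$ be finite. Is $\rx{x_1,\dots,x_m}^G$ free for every $G\subseteq\GL_m(\kk)$?
\end{question}

The linearity of the action cannot be dropped, as \cite[Section 5]{DV} exhibits an involution of $\rx{x_1,x_2}$ whose fixed skew field is not free.

\section{Skew subfields of finite index}\label{s:fg}

In this section $L$ and $M$ denote arbitrary skew fields over $\kk$. The next result is \cite[Theorem 3.3 and Corollary 3.4]{DV}. The proof is a condensed version of the Schreier-type argument given there and in \cite[Algorithm 6.1]{DV}.

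\begin{theorem}
Let $M$ be generated as a skew field by $a_1,\dots,a_m$, and let $L$ be a skew subfield over which $M$ has finite left or right dimension $d$. Then $d^2(m-1)+d$ elements suffice to generate $L$.
\end{theorem}

\begin{proof}
Passing to opposite rings if necessary, assume that $d$ is the right dimension. Start with $w_1=1$. As long as some product $a_iw_j$ lies outside the right $L$-span of the elements chosen so far, append it to the list. The process ends with right $L$-independent elements $w_1,\dots,w_n$, where $n\le d$, whose span contains all $mn$ products $a_iw_j$. Of these products, $n-1$ were appended. Let $K\subseteq L$ be the skew subfield generated by the coordinates of the remaining ones. The number of these coordinates is $n(mn-n+1)\le d^2(m-1)+d$.

Put $U=w_1K+\dots+w_nK$. The subalgebra $\{a\in M\colon aU\subseteq U\}$ contains every $a_i$. It is closed under inverses, because an injective endomorphism of the finite-dimensional right $K$-vector space $U$ is bijective. So it equals $M$, and $1\in U$ gives $U=M$. In particular, each $c=w_1c\in L$ has its coordinates in $K$. Thus $L=K$.
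\end{proof}

\end{document}
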